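\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator*{\essinf}{ess\,inf}
\DeclareMathOperator*{\esssup}{ess\,sup}

\title[Sharp decay for the damped wave equation]{Sharp decay in $W^{1,\infty}$ for the 1D semilinear wave equation with localized and intermittent damping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the $2\times2$ hyperbolic system associated with $u_{tt}-u_{xx}+2k(x)\alpha(t)g(u_t)=0$ on an interval. Amadori and Aqel proved that its invariant domain contracts when the damping is linear, constant and small. For integrable $k\ge0$, measurable $0\le\alpha\le1$ and nondecreasing $g\in C^1$, we show that the domain contracts, uniformly in the initial time, if and only if $g'(0)>0$ and the geometric control condition holds. The best exponential rate in $L^\infty$ is then the $L^2$ rate of the linearized system. For constant damping of any size $d>0$ we compute the best contraction constant exactly up to time one, and within a universal factor at all times. For $d<\pi$ it decays like $t^{1/4}e^{-dt}$.
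\end{abstract}

\maketitle

\section{Introduction}
This paper concerns the long time behavior, in the sup norm, of the solutions of
\begin{equation}\label{sys}
\begin{cases}
\partial_t\rho+\partial_xJ=0,\\
\partial_tJ+\partial_x\rho=-2k(x)\alpha(t)g(J),
\end{cases}
\qquad J(0,t)=J(1,t)=0,
\end{equation}
on $I=[0,1]$. The data are assigned at a time $s\ge0$, belong to $L^\infty(I)$, and are normalized by $\int_I\rho\,dx=0$. Our standing assumptions are
\begin{equation}\label{hyp}
0\le k\in L^1(I),\qquad \alpha:[0,\infty)\to[0,1]\ \text{measurable},\qquad g\in C^1(\R),\quad g(0)=0,\quad g'\ge0 .
\end{equation}
Through $u_x=-\rho$, $u_t=J$, the system corresponds to the Dirichlet problem for
\[
u_{tt}-u_{xx}+2k(x)\alpha(t)g(u_t)=0 .
\]
A model for the time dependence is the on--off damping, where $0<T_1<T_2$ and
\begin{equation}\label{onoff}
\alpha=1\ \text{on }[0,T_1),\qquad \alpha=0\ \text{on }[T_1,T_2),\qquad \alpha(t+T_2)=\alpha(t).
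\end{equation}
Let $f^\pm=(\rho\pm J)/2$ and, taking the extrema over both signs, set
\[
M(t)=\esssup_I f^\pm(\cdot,t),\qquad m(t)=\essinf_I f^\pm(\cdot,t),\qquad W(t)=M(t)-m(t).
\]
The square $[m(s),M(s)]^2$ is an invariant domain for $(f^-,f^+)$ after time $s$. Since $m\le0\le M$, its side $W$ is equivalent to $\|\rho\|_{L^\infty}+\|J\|_{L^\infty}$, that is, to the norm of $(u,u_t)$ in $W^{1,\infty}\times L^\infty$.

For $k\equiv d$, $\alpha\equiv1$ and $g(J)=J$, Amadori and Aqel \cite[Theorem 1.2]{AA} proved that
\begin{equation}\label{AA}
W(t)\le\CC(d)\,W(0)\quad\text{for }t\ge1,\qquad \CC(d)=e^{-d}\big(1+(1+d)^2(e^d-d-1)\big).
\end{equation}
This is a contraction for $0<d<d^*$, where numerically $d^*\approx0.75$. For such $d$ they deduced exponential decay in $L^\infty$, also under \eqref{onoff} if $T_1\ge1$. Data of bounded variation had been treated in \cite{AAD}.

Decay in $L^p$ was studied in \cite{Har,CMP,KMJC,CKMM}. Chitour and Nguyen \cite{CN} obtained exponential decay for $1<p<\infty$ and for bounded linear dampings $a(x,t)\ge0$ that stay above a positive constant on a fixed subinterval. They left the cases $p=1,\infty$ open.

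More is known for the energy. Intermittent damping is analyzed in \cite{MV,HMV}, and the time-dependent geometric control condition in \cite{LLTT}. Kleinhenz \cite{Kl} showed that this condition characterizes uniform exponential decay for uniformly continuous linear damping on closed manifolds. Without continuity the condition no longer suffices. Niu, Wang and Xiang \cite{NWX} characterized observability on the circle from measurable space-time sets by adding a symmetry condition to it; see \cite{HX} for the interval.

Here we determine for which $k$, $\alpha$, $g$ in \eqref{hyp} the invariant domain contracts, we identify the exponential rate, and we find the optimal form of \eqref{AA} for every $d>0$.

\subsection{Main results}
Extend $k$ to an even, $2$-periodic function. The reflected ray that touches $x=0$ at the times $\theta+2\Z$ meets the coefficient $\alpha(t)k(t-\theta)$ at time $t$. The least damping collected by a ray during $[s,t]$ is
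\[
D(s,t)=\min_{\theta\in\R}\int_s^t\alpha(\tau)k(\tau-\theta)\,d\tau ;
\]
the integral is continuous in $\theta$ because $k\in L^1$. The geometric control condition reads:
\begin{equation}\label{GCC}
\text{there are }T,c>0\text{ such that }D(s,s+T)\ge c\text{ for all }s\ge0 .
\end{equation}
We also put $\gamma(r)=\min\{g(r),-g(-r)\}$ for $r\ge0$.

\begin{theorem}\label{th1}
Under \eqref{hyp} the following are equivalent.
\begin{itemize}
\item[(i)] $g'(0)>0$ and \eqref{GCC} holds.
\item[(ii)] For every $R>0$ there is $T_R>0$ such that $W(t)\le\frac12W(s)$ whenever $s\ge0$, $W(s)\le R$ and $t\ge s+T_R$.
\item[(iii)] There are $R,T>0$ and $\CC\in(0,1)$ such that $W(s+T)\le\CC\,W(s)$ whenever $s\ge0$ and $W(s)\le R$.
\end{itemize}
Moreover, suppose only that \eqref{GCC} holds and that $g(J)\ne0$ for $J\ne0$. Then for every $R>0$ there is $C$ such that, for $s\ge0$ and $0<r\le R$,
\begin{equation}\label{halving}
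W(s)\le r,\quad t-s\ge\frac{Cr}{\gamma(r/C)}\qquad\Longrightarrow\qquad W(t)\le\frac r2 .
\end{equation}
\end{theorem}

Next consider the linearized system, in which $g(J)$ is replaced by $g'(0)J$. For $1\le p\le\infty$ let $\omega_p$ be the supremum of those $\omega\ge0$ for which there is $C$ such that all its solutions satisfy
\begin{equation}\label{omegap}
\|(\rho,J)(\cdot,t)\|_{L^p}\le Ce^{-\omega(t-s)}\|(\rho,J)(\cdot,s)\|_{L^p},\qquad t\ge s\ge0 .
\end{equation}

\begin{theorem}\label{th2}
Under \eqref{hyp} one has $\omega_p=\omega_2$ for all $1\le p\le\infty$. If condition {\rm(i)} of Theorem~\ref{th1} holds, then $\omega_2>0$, and for every $\omega<\omega_2$ and $R>0$ there is $C$ such that the solutions of \eqref{sys} satisfy
\begin{equation}\label{rate}
W(t)\le Ce^{-\omega(t-s)}W(s)\qquad\text{whenever }t\ge s\ge0,\ W(s)\le R .
\end{equation}
For $\omega>\omega_2$ this estimate fails, whatever $R>0$ and $C$ are.
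\end{theorem}

We now return to $k\equiv d$, $\alpha\equiv1$, $g(J)=J$. Let $\CC_*(d,t)$ be the smallest constant such that $W(t)\le\CC_*(d,t)W(0)$ for all solutions. In particular $\CC_*(d,1)$ is the best constant in \eqref{AA}. With the modified Bessel functions $I_0,I_1$, define for $|z|<t$
\begin{equation}\label{PQ}
P(z)=\frac d2e^{-dt}\sqrt{\frac{t+z}{t-z}}\;I_1\big(d\sqrt{t^2-z^2}\big),\qquad
Q(z)=\frac d2e^{-dt}I_0\big(d\sqrt{t^2-z^2}\big),
\end{equation}
and set $P=Q=0$ for $|z|\ge t$. Finally let $\nu=|\pi^2-d^2|^{1/2}$ and
\[
\Psi(d,t)=
\begin{cases}
e^{-dt}\Big((1+d^2t)^{1/4}+\dfrac{|\sin\nu t|}{\nu}\Big),&0<d\le\pi,\\[3mm]
e^{-dt}\Big(\cosh\nu t+d\,\dfrac{\sinh\nu t}{\nu}\Big),&d>\pi,
\end{cases}
\]
where $|\sin\nu t|/\nu$ stands for $t$ if $\nu=0$.

\begin{theorem}\label{th3}
Let $d>0$.
\begin{itemize}
\item[(a)] For $0<t\le1$,
\begin{equation}\label{exact}
\CC_*(d,t)=1-4\int_{1/2}^1Q\,dz-2\min_{0\le\zeta\le1}\Big(\int_{-1}^{\zeta-1}P\,dz+\int_\zeta^1P\,dz\Big).
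\end{equation}
In particular $\CC_*(d,t)<1$ exactly when $t>1/2$, and $\CC_*(d,1)\le1-de^{-d}<\CC(d)$.
\item[(b)] There is a constant $C_0$, independent of $d$ and $t$, such that
\[
C_0^{-1}\Psi(d,t)\le\CC_*(d,t)\le C_0\Psi(d,t)\qquad\text{for all }t\ge0 .
\]
\end{itemize}
\end{theorem}

Thus, for fixed $d$ and $t\to\infty$, the exact order of $\CC_*(d,t)$ is
\begin{equation}\label{orders}
t^{1/4}e^{-dt}\quad(d<\pi),\qquad te^{-\pi t}\quad(d=\pi),\qquad e^{-(d-\sqrt{d^2-\pi^2})t}\quad(d>\pi).
\end{equation}

The last theorem applies these results to solutions starting at time $0$. We call \eqref{sys} \emph{exponentially stable} if there is $\omega>0$ such that, for every $R>0$, one has $W(t)\le C_Re^{-\omega t}W(0)$ whenever $W(0)\le R$.

\begin{theorem}\label{th4}
Assume \eqref{hyp}, $g'(0)>0$ and $\int_Ik>0$.
\begin{itemize}
\item[(a)] If $k>0$ a.e., then \eqref{sys} is exponentially stable if and only if $\liminf_{t\to\infty}\frac1t\int_0^t\alpha>0$.
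\item[(b)] Let $\alpha$ be $T_2$-periodic and not a.e.\ zero. Then \eqref{sys} is exponentially stable if
\begin{equation}\label{meets}
\int_0^\infty\alpha(t)k(t-\theta)\,dt>0\qquad\text{for every }\theta\in\R,
\end{equation}
and otherwise it has a solution with $W(t)\equiv W(0)>0$. Condition \eqref{meets} always holds if $T_2$ is irrational. If $\alpha$ is given by \eqref{onoff} and $T_2\Z+2\Z=T_0\Z$ with $T_0>0$, it holds if and only if there is no interval of length $T_1$ on which $\sum_{j=1}^{2/T_0}k(\cdot+jT_0)$ vanishes a.e.
\item[(c)] Let $k\equiv d$, $\alpha\equiv1$ and $g(J)=J+O(|J|^{1+\beta})$ as $J\to0$, with $\beta>0$. Then for every $R>0$ there is $C$ such that
\[
C_0^{-1}\Psi(d,t)\le\sup_{0<W(0)\le R}\frac{W(t)}{W(0)}\le C\,\Psi(d,t)\qquad\text{for all }t\ge0 .
\]
\end{itemize}
\end{theorem}

\begin{rmk}\label{rmk}
(a) Theorem~\ref{th4}(a) removes from \cite[Theorem 1.3]{AA} the conditions $d<d^*$ and $T_1\ge1$, the constancy of $k$ and the linearity of $g$.

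(b) The implication (i)$\Rightarrow$(ii) and Theorem~\ref{th2} are proved below for any measurable coefficient $a(x,t)$ with $k(x)\alpha(t)\le a(x,t)\le\bar k(x)$, $\bar k\in L^1(I)$. This covers the cases $p=1,\infty$ of the Dirichlet problem in \cite{CN}.

(c) The product structure matters in Theorem~\ref{th1}. Let $a(x,t)=1$ if $\sin\pi(t-x)$ and $\sin\pi(t+x)$ have the same sign, and $a=0$ otherwise. Almost every ray collects the damping $1/2$ per unit time, and yet $f^\pm=\operatorname{sgn}\sin\pi(t\mp x)$ is a solution. This is the type of obstruction found in \cite{NWX,HX}.

(d) The factor $t^{1/4}$ in \eqref{orders} is absent in $L^2$; see \cite{MM} for the exact $L^2$ norm in the closely related problem on the circle. The same exponent is known for the powers of the identity minus the Volterra operator \cite{MSZ}.

(e) We have no closed formula for $\CC_*(d,t)$ when $t>1$. Also, when $\alpha$ is not periodic and $k$ vanishes on a set of positive measure, we characterize only the decay that is uniform in the initial time.
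\end{rmk}

Section~\ref{sec2} rewrites \eqref{sys} as an exchange between crossing rays. Section~\ref{sec3} derives a Poincar\'e inequality from the geometric control condition. Theorems~\ref{th1}--\ref{th4} are proved, in this order, in Sections~\ref{sec4}--\ref{sec7}. The Appendix contains the proof of an elementary lemma.

\section{Preliminaries}\label{sec2}
\subsection{The equation along the rays}
Let $\T=\R/2\Z$, which has measure $2$, and let $\|\cdot\|_p$ denote the norm of $L^p(\T)$ or of the operators on it. Define functions on $\T$ by
\[
f(\pm x,t)=f^\pm(x,t)\quad(0<x<1),\qquad F(\theta,t)=f(t-\theta,t).
\]
Then $F(t)=F(\cdot,t)$ has zero mean, its essential extrema are $M(t)$ and $m(t)$, and
\begin{equation}\label{equiv}
\|F(t)\|_\infty\le W(t)\le2\|F(t)\|_\infty .
\end{equation}
For any function $h(\theta,t)$ we write $h^*(\theta,t)=h(2t-\theta,t)$. At time $t$ the rays $\theta$ and $2t-\theta$ cross at the point $x\in I$ given by $t-\theta=\epsilon x$ mod $2$, with $\epsilon=\pm1$. There $J=\epsilon(F-F^*)$. Since $\partial_tf^\pm\pm\partial_xf^\pm=\mp k\alpha g(J)$, and $f^+=f^-$ at the endpoints, \eqref{sys} becomes
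\begin{equation}\label{ray}
\partial_tF=-a\,g_\epsilon(F-F^*),\qquad g_\epsilon(z)=\epsilon g(\epsilon z),
\end{equation}
with $a(\theta,t)=\alpha(t)k(t-\theta)$.

By a solution we mean a function $F$ that is bounded on bounded time intervals, is absolutely continuous in $t$ for a.e.\ $\theta$, and satisfies \eqref{ray}. Extending $\rho$ evenly and $J$ oddly, one sees that these are the locally bounded weak solutions of \cite[Definition 1.1]{AA}. In view of Remark~\ref{rmk}(b), in Propositions~\ref{basic} and \ref{contr} and in Section~\ref{sec5} we allow any measurable $a$ with
\begin{equation}\label{gen-a}
a^*=a,\qquad \alpha(t)k(t-\theta)\le a(\theta,t)\le\bar k(t-\theta),\qquad \bar k\in L^1(\T)\text{ even}.
\end{equation}
Set $L(r)=\max_{|J|\le r}g'(J)$ and $b=a\,g(J)/J$, where $g(J)/J$ means $g'(0)$ at $J=0$. Then \eqref{ray} reads
\begin{equation}\label{lin}
\partial_tF=b\,(F^*-F),\qquad b^*=b\ge0,
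\end{equation}
or equivalently, all integrals being taken at fixed $\theta$,
\begin{equation}\label{duh}
F(\theta,t)=e^{-\int_s^tb}F(\theta,s)+\int_s^te^{-\int_\tau^tb}\,(bF^*)(\theta,\tau)\,d\tau .
\end{equation}

The invariant domain in the next statement is that of \cite[Theorem 1.1]{AA}. We give a proof because $\alpha$ is only measurable here.

\begin{proposition}\label{basic}
Every $F(s)\in L^\infty(\T)$ gives a unique solution for $t\ge s$. Its mean is constant, the functions $M$, $-m$ and $\|F\|_p$ $(1\le p\le\infty)$ are nonincreasing, $b\le L(W(s))\,a$, and
\begin{equation}\label{energy}
\|F(s)\|_2^2-\|F(t)\|_2^2=\int_s^t\!\!\int_\T b\,(F-F^*)^2\,d\theta\,d\tau .
\end{equation}
\end{proposition}

\begin{proof}
Continue $g$ affinely outside $[-W(s),W(s)]$, so that $0\le g'\le L(W(s))$ on $\R$. The integral of $\bar k$ over an interval tends to zero with the length of the interval, uniformly in its position. Hence Picard iteration in $L^\infty$, on time steps of a fixed length, gives a unique global solution.

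Now freeze $b$. On short steps, iteration of \eqref{duh} converges and shows that the linear equation \eqref{lin} preserves positivity. It also preserves constants, so $m(s)\le F\le M(s)$ and the change of $g$ plays no role. Any other solution is identified with this one by changing $g$ outside a larger interval. The substitution $\theta\mapsto2t-\theta$, together with $b^*=b$, shows that \eqref{lin} preserves integrals and gives \eqref{energy}. Finally, a positive operator that preserves constants and integrals is a contraction of every $L^p$.
\end{proof}

\subsection{A lower bound}
\begin{lemma}\label{lower}
For the system \eqref{sys}, and for all $t\ge s\ge0$ and $r>0$,
\[
\sup\{W(t):\ W(s)=r\}\ge r\,e^{-L(r)D(s,t)} .
\]
\end{lemma}

\begin{proof}
Let $E$ be a short arc around a ray that realizes $D(s,t)$, and take $F(s)=r(1_E-|E|/2)$. By \eqref{duh}, applied to $F-m(s)\ge0$,
\[
F(\theta,t)\ge r\exp\Big(-L(r)\int_s^ta(\theta,\tau)\,d\tau\Big)-\frac{r|E|}2\qquad\text{for a.e.\ }\theta\in E .
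\]
Since $W(t)\ge M(t)$, the claim follows as $|E|\to0$.
\end{proof}

\section{A Poincar\'e inequality on the circle of rays}\label{sec3}
Fix $T,c>0$, and call an interval $[s,s+T]$ \emph{active} if $D(s,s+T)\ge c$. The following is an observability inequality for undamped waves, in the spirit of \cite{NWX,HX}. What we need is that its constant does not depend on $\alpha$ or $s$.

\begin{proposition}\label{poinc}
There is $c_1=c_1(k,T,c)>0$ such that, for every active interval $[s,s+T]$ and every $\phi\in L^\infty(\T)$ with zero mean,
\[
\EE(\phi):=\int_s^{s+T}\!\!\int_\T\alpha(t)k(t-\theta)\,|\phi(\theta)-\phi(2t-\theta)|\,d\theta\,dt\ \ge\ c_1\|\phi\|_1 .
\]
\end{proposition}

The reflections $\theta\mapsto2t-\theta$ at two different times compose to a translation. As in \cite{CN}, we use translations to control the distance from the constants. Here, however, only a measurable set of translations is available, and only on a short arc. The next lemma, proved in the Appendix, deals with this.

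\begin{lemma}\label{local}
Let $\psi\in L^2(0,2)$ and let $H\subset[0,1]$ be closed, with $|H|\ge\beta>0$. If $\|\psi(\cdot+h)-\psi\|_{L^2(0,1)}\le\eps$ for all $h\in H$, then $\|\psi-\kappa\|_{L^2(0,1)}\le5\beta^{-3/2}\eps$ for some constant $\kappa$.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{poinc}]
$\bullet$ \textbf{Reduction to an indicator function.}
Let $\lambda=c/(3T)$, let $\chi$ be the indicator of $\{k>\lambda\}$, and choose $\Lambda>0$ with $\lceil T\rceil\,\|(k-\Lambda)^+\|_1\le c/3$. From $k\le\lambda+\Lambda\chi+(k-\Lambda)^+$ we get
\[
\int_s^{s+T}\alpha(t)\chi(t-\theta)\,dt\ge\frac c{3\Lambda}\qquad\text{for all }\theta .
\]
Since $k\ge\lambda\chi$, after changing $c$ we may assume that $k=\chi$.

\smallskip
$\bullet$ \textbf{Small sets.}
For measurable $E\subset\T$ and every $\theta$,
\begin{equation}\label{count}
\big|\{t\in[s,s+T]:\ 2t-\theta\in E\}\big|\le\lceil T\rceil\,|E|/2 .
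\end{equation}
Therefore, if $|E|\le\delta:=c/\lceil T\rceil$,
\[
\EE(1_E)=2\int_E\int_s^{s+T}\alpha(t)\chi(t-\theta)\,1_{\T\setminus E}(2t-\theta)\,dt\,d\theta\ge c|E| .
\]

$\bullet$ \textbf{Large sets.}
Let $\delta\le|E|\le1$ and $\phi=1_E$. Put $r=2T/n\le1$, with an integer $n$ to be chosen. The continuous function $\theta\mapsto|E\cap(\theta,\theta+r)|$ equals its mean value $r|E|/2$ at some $\theta_0$. Hence $\psi(z)=\phi(\theta_0+rz)$ satisfies
\begin{equation}\label{var}
\min_\kappa\|\psi-\kappa\|^2_{L^2(0,1)}=\frac{|E|}2\Big(1-\frac{|E|}2\Big)\ge\frac\delta4 .
\end{equation}
Consider the continuous function
\[
e(t)=\int_{\theta_0}^{\theta_0+2r}|\phi(\theta)-\phi(2t-\theta)|\,d\theta .
\]
Splitting this integral according to the value of $\chi(t-\theta)$, we find
\[
\int_s^{s+T}\alpha(t)\chi(t-\theta_0)e(t)\,dt\le\EE(\phi)+\lceil T\rceil\int_0^{2r}\!\!\int_\T\chi(x)\big(1-\chi(x-z)\big)\,dx\,dz\le\eta r,
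\]
where
\begin{equation}\label{eta}
\eta=\frac{\EE(\phi)}r+2\lceil T\rceil\sup_{|z|\le2r}\|\chi-\chi(\cdot-z)\|_1 .
\end{equation}
The weight $\alpha(t)\chi(t-\theta_0)$ is at most $1$ and has integral at least $c$. By Chebyshev's inequality, the closed set $\{t\in[s,s+T]:e(t)\le2\eta r/c\}$ has measure at least $c/2$. Divide $[s,s+T]$ into $n$ closed intervals of length $r/2$. One of them meets that set in a set $G$ with $|G|\ge c/(2n)$.

Let $t_0=\min G$. For $t\in G$ put $h=2(t-t_0)\in[0,r]$. Since $2t-(\theta+h)=2t_0-\theta$,
\[
\int_{\theta_0}^{\theta_0+r}|\phi(\theta+h)-\phi(\theta)|\,d\theta\le e(t)+e(t_0)\le\frac{4\eta r}c .
\]
The integrand equals its own square, and the numbers $h/r$ fill a closed subset of $[0,1]$ of measure at least $\beta=c/(2T)$. So Lemma~\ref{local} applies to $\psi$ with $\eps^2=4\eta/c$, and \eqref{var} gives
\[
\eta\ge\eta_0:=c\delta\beta^3/400 .
\]
Now fix $n$, depending only on $\chi,T,c$, so that the last term of \eqref{eta} is at most $\eta_0/2$. We obtain $\EE(1_E)\ge r\eta_0/2$.

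\smallskip
$\bullet$ \textbf{Conclusion.}
Since $\EE(1_E)=\EE(1_{\T\setminus E})$, we have shown that $\EE(1_E)\ge2c_1\min\{|E|,2-|E|\}$ for all $E$, with $c_1=c_1(k,T,c)>0$. We finish by the usual argument for Cheeger inequalities. If $\kappa$ is a median of $\phi$, then
\[
\EE(\phi)=\int_\R\EE(1_{\{\phi>z\}})\,dz\ge2c_1\|\phi-\kappa\|_1\ge c_1\|\phi\|_1 ,
\]
because $\int\phi=0$ implies $2|\kappa|\le\|\phi-\kappa\|_1$.
\end{proof}

\section{Contractivity of the invariant domain}\label{sec4}
\begin{proposition}\label{contr}
Assume \eqref{gen-a} and $g(J)\ne0$ for $J\ne0$, and let $R>0$. There is $C\ge1$, depending only on $k,\bar k,T,c$ and $L(R)$, with the following property. If $0<r\le R$, $W(s)\le r$, and $[s,t]$ contains at least $Cr/\gamma(r/C)$ non-overlapping active intervals, then $W(t)\le r/2$.
\end{proposition}

\begin{proof}
Let $L=L(R)$ and $\Gamma=\lceil T\rceil\|\bar k\|_1$. Then $\Gamma$ bounds the integral of $a$ along any ray over a time $T$. After time $s$ we have $|F|\le r$, $|F-F^*|\le r$ and $b\le La$. On an active interval $[\sigma,\sigma+T]\subset[s,t]$ write
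\[
\phi=F(\sigma),\qquad \Delta(\theta)=\int_\sigma^{\sigma+T}b\,|F-F^*|\,d\tau,\qquad X=\int_\sigma^{\sigma+T}\!\!\int_\T a\,|F-F^*|\,d\theta\,d\tau .
\]
By \eqref{lin}, $|F(\theta,\tau)-\phi(\theta)|\le\Delta(\theta)$ on this interval. Let $\delta\in(0,1)$ be a constant, to be fixed in the second step.

\smallskip
$\bullet$ \textbf{The $L^1$ norm becomes small.}
We have $\|\Delta\|_1\le LX$ and
\[
|\phi(\theta)-\phi(2\tau-\theta)|\le|F-F^*|(\theta,\tau)+\Delta(\theta)+\Delta(2\tau-\theta).
\]
Proposition~\ref{poinc} thus gives $c_1\|\phi\|_1\le(1+2\Gamma L)X$. Suppose that $\|\phi\|_1>\delta r$. Then $X\ge c_2\delta r$, with $c_2=c_1/(1+2\Gamma L)$. The region where $|F-F^*|<z:=c_2\delta r/(4\Gamma)$ contributes at most $c_2\delta r/2$ to $X$. Outside it,
\[
b(F-F^*)^2=aJg(J)\ge\gamma(z)\,a|F-F^*| .
\]
By \eqref{energy}, $\|F\|_2^2$ drops by at least $c_2\delta r\gamma(z)/2$ on $[\sigma,\sigma+T]$. Now $\|F(s)\|_2^2\le2r^2$ and $\|F\|_1$ is nonincreasing. So after at most $1+4r/(c_2\delta\gamma(z))$ active intervals we have $\|F\|_1\le\delta r$, and this persists.

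\smallskip
$\bullet$ \textbf{Every ray meets small values.}
On any later active interval, $\|\phi\|_2^2\le\delta r^2$. The Cauchy--Schwarz inequality and \eqref{energy} give
\[
\|\Delta\|_1\le(2L\Gamma)^{1/2}\|\phi\|_2\le(2L\Gamma\delta)^{1/2}r .
\]
Hence the set $E=\{|\phi|+\Delta>r/8\}$ has measure at most $8\delta+8(2L\Gamma\delta)^{1/2}$, and $|F^*(\theta,\tau)|\le r/8$ unless $2\tau-\theta\in E$. By \eqref{count} and the absolute continuity of the integral of $k$, we can fix $\delta=\delta(k,T,c,L\Gamma)$ so that these exceptional times contribute at most $c/2$ to $\int_\sigma^{\sigma+T}k(\tau-\theta)\,d\tau$. As the interval is active,
\begin{equation}\label{small}
\int_\sigma^{\sigma+T}a\,1_{\{|F^*|\le r/8\}}\,d\tau\ge\frac c2\qquad\text{for a.e.\ }\theta .
\end{equation}

$\bullet$ \textbf{The extrema move inwards.}
On such an interval suppose that $M(\sigma)>r/4$, and let $v=M(\sigma)-F\in[0,r]$. Since $v^*\ge r/8$ where $|F^*|\le r/8$, equation \eqref{ray} yields
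\[
\partial_tv=a\,g_\epsilon(v^*-v)\ge a\,g_\epsilon(v^*)-Lav\ge\gamma(r/8)\,a\,1_{\{|F^*|\le r/8\}}-Lav .
\]
Integrating and using \eqref{small}, we get $M(\sigma+T)\le M(\sigma)-\frac c2e^{-L\Gamma}\gamma(r/8)$. Hence $M\le r/4$ after at most $1+2e^{L\Gamma}r/(c\gamma(r/8))$ further active intervals. The same argument for $-F$ gives $m\ge-r/4$.

Since $\gamma$ is nondecreasing and $r/\gamma(r)\ge1/L$, the total number of intervals used is at most $Cr/\gamma(r/C)$ for a suitable $C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th1}]
Under \eqref{GCC} every interval of length $T$ is active, so Proposition~\ref{contr} gives \eqref{halving} with a larger $C$. If $g'(0)>0$, then $\gamma(r)/r$ has a positive lower bound on $(0,R]$. Taking $r=W(s)$ in \eqref{halving}, we see that (i) implies (ii). Clearly (ii) implies (iii).

If (iii) holds, Lemma~\ref{lower} gives $L(r)D(s,s+T)\ge|\ln\CC|$ for all $s\ge0$ and $0<r\le R$. Letting $r\to0$ we find $g'(0)D(s,s+T)\ge|\ln\CC|$, and (i) follows.
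\end{proof}

\section{The exponential rate}\label{sec5}
Here we prove Theorem~\ref{th2}. Let $U(t,s)$ be the solution operator of \eqref{lin} with $b=g'(0)a$, and let $\Pi\phi=\frac12\int_\T\phi$. Each $U(t,s)$ is a positive contraction of every $L^p$, and $U\Pi=\Pi U=\Pi$. Estimate \eqref{omegap} amounts to $\|U(t,s)-\Pi\|_p\le Ce^{-\omega(t-s)}$.

Put $\kappa=g'(0)\bar k$ and fix $h\in(0,1]$ such that $\kappa$ has integral at most $1/2$ on every interval of length $h$. Let $U_j=U((j+1)h,jh)$, and let $B_j$ be the multiplication by $\exp\big(-\int_{jh}^{(j+1)h}b\,d\tau\big)$.

\subsection{A decomposition}
Comparison of a hyperbolic system with its diagonal part is classical in the autonomous case \cite{NRL,Li}. We need a version that is uniform in time and in $p$.

\begin{lemma}\label{split}
For every $\eps>0$ one can write $U_j-\Pi=V_j+N_j$, where $\|V_j-B_j\|_p\le\eps$ and $\|N_j\|_{L^1\to L^\infty}\le C_\eps$ for all $j\ge0$ and $1\le p\le\infty$.
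\end{lemma}

\begin{proof}
The positive operator
\[
K_j\phi(\theta)=\int_{jh}^{(j+1)h}\kappa(\tau-\theta)\phi(2\tau-\theta)\,d\tau
\]
has norm at most $1/2$ on $L^1$ and $L^\infty$, hence on $L^p$. It is dominated by the convolution with $w(z)=\frac12[\kappa(z/2)+\kappa(1+z/2)]\in L^1(\T)$. Iterating \eqref{duh}, we obtain $U_j=B_j+\sum_{n\ge1}U_{j,n}$, where the $U_{j,n}$ are integral operators with $0\le U_{j,n}\le K_j^n$. So the kernel $u_j$ of $\sum_{n=1}^{n_0}U_{j,n}$ satisfies
\[
0\le u_j(\theta,\theta')\le w_0(\theta-\theta'),\qquad w_0=\sum_{n=1}^{n_0}w^{*n}\in L^1(\T).
\]
Let $N_j$ have the kernel $\min\{u_j,\Lambda\}-\frac12$, and set $V_j=U_j-\Pi-N_j$. By Young's inequality, $\|V_j-B_j\|_p\le2^{-n_0}+\|(w_0-\Lambda)^+\|_1$. It remains to take first $n_0$ and then $\Lambda$ large.
\end{proof}

\subsection{Independence of $p$}
For $n\ge l$ write $V_{n,l}=V_{n-1}\cdots V_l$, the empty product being the identity. Define $B_{n,l}$ and $\widetilde U_{n,l}$ in the same way from $B_j$ and $U_j-\Pi$. Then $\widetilde U_{n,l}=U(nh,lh)-\Pi$ for $n>l$. Suppose that \eqref{omegap} holds in $L^q$, so that
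\[
\|\widetilde U_{n,l}\|_q\le C\lambda^{n-l},\qquad\lambda=e^{-\omega h}.
\]
Let $n>l$. If the multiplier of $B_{n,l}$ is at least $z$ on a set $E$ of positive measure, then $\widetilde U_{n,l}1_E\ge z-|E|/2$ on $E$, by \eqref{duh}. Taking $|E|$ small we deduce that $z\le C\lambda^{n-l}$. Thus $\|B_{n,l}\|_p\le C\lambda^{n-l}$ for every $p$. Expanding the product of the $V_j=B_j+(V_j-B_j)$ now gives
\[
\|V_{n,l}\|_p\le C(\lambda+C\eps)^{n-l}.
\]
Next expand the product of the $V_j+N_j$, and group the terms by the first and the last factor of type $N$:
\[
\widetilde U_{n,l}=V_{n,l}+\sum_{l\le j<n}V_{n,j+1}N_jV_{j,l}+\sum_{l\le i<j<n}V_{n,j+1}N_j\widetilde U_{j,i+1}N_iV_{i,l}.
\]
The $N_j$ are uniformly bounded from $L^p$ to $L^q$ and from $L^q$ to $L^p$. Therefore
\[
\|\widetilde U_{n,l}\|_p\le C'_\eps(1+n-l)^2(\lambda+C\eps)^{n-l}.
\]
Since $\eps$ is arbitrary and the $U(t,s)$ are contractions, $\omega_p\ge\omega$. Hence $\omega_p\ge\omega_q$ for all $p,q$, and these numbers coincide. Under (i) they are positive, by (ii) for the linearized system.

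\subsection{The semilinear system}
Let $\eta(r)=\sup_{0<|J|\le r}|g(J)/J-g'(0)|$, which tends to $0$ with $r$. The difference $Z(t)=F(t)-U(t,s)F(s)$ solves the linearized equation with $Z(s)=0$ and with a source bounded by $\bar k(t-\theta)\,\eta(W(s))W(s)$. On a step $[\sigma,\sigma+h]$, formula \eqref{duh} with this source gives
\[
\sup|Z|\le\|Z(\sigma)\|_\infty+\tfrac12\sup|Z|+\|\bar k\|_1\,\eta(W(s))W(s).
\]
Hence for every $T'>0$ there is $C_{T'}$, independent of $s$, such that
\begin{equation}\label{pert}
\|F(s+T')-U(s+T',s)F(s)\|_\infty\le C_{T'}\,\eta(W(s))\,W(s).
\end{equation}
Assume (i) and let $0<\omega<\omega_2=\omega_\infty$. Choose $T'$ with $\|U(s+T',s)-\Pi\|_\infty\le\frac12e^{-\omega T'}$ for all $s$. By \eqref{pert} and \eqref{equiv} there is $r_0>0$ such that
\[
\|F(s+T')\|_\infty\le e^{-\omega T'}\|F(s)\|_\infty\qquad\text{if }W(s)\le r_0 .
\]
By (ii), a solution with $W(s)\le R$ reaches $W\le r_0$ within a time that depends neither on $s$ nor on the solution. This proves \eqref{rate}.

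Conversely, apply \eqref{rate} to the data $\eps\phi$, divide by $\eps$ and let $\eps\to0$. By \eqref{pert} we obtain \eqref{omegap} for $p=\infty$, so that $\omega\le\omega_2$. Theorem~\ref{th2} is proved. \qed

\section{The linear case: the telegrapher's equation}\label{sec6}
Let $k\equiv d$, $\alpha\equiv1$, $g(J)=J$, and put $\mathcal R\phi(y)=\phi(-y)$. On $\T$ the function $f$ solves $\partial_tf+\partial_yf=d(\mathcal Rf-f)$. Thus $f(t)=S(t)f(0)$, where
\[
S(t)=e^{-dt}e^{t\GG},\qquad \GG=-\partial_y+d\mathcal R .
\]

\subsection{The best constant: proof of Theorem~\ref{th3}(a)}
We start from the classical formula for the telegraph process \cite{Go,Ka}:
\begin{equation}\label{kernel}
S(t)\phi(y)=e^{-dt}\phi(y-t)+\int_\R P(z)\phi(y-z)\,dz+\int_\R Q(z)\phi(z-y)\,dz .
\end{equation}
To verify it, expand $e^{t\GG}$ in powers of $d$. Since $\mathcal R$ reverses translations, the coefficient of $d^n$ is the integral of $(\mathcal R^n\phi)(y-z)$ over the simplex $t_0+\dots+t_n=t$, with $z=t_0-t_1+t_2-\cdots$. Put $t_\pm=(t\pm z)/2$. The density of $z$ is $t_+^jt_-^j/(2\,j!\,j!)$ for $n=2j+1$, and $t_+^jt_-^{j-1}/(2\,j!\,(j-1)!)$ for $n=2j\ge2$. Summation gives \eqref{PQ}. Taking $\phi=1$ in \eqref{kernel}, we also get $e^{-dt}+\int P+\int Q=1$.

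Let $0<t\le1$ and regard $P,Q$ as functions on $(-1,1)$. The function $Q$ is even and nonincreasing in $|z|$. Let $j_n$ be the positive zeros of the Bessel function of the first kind of order one. The product formula $I_1(x)=\frac x2\prod_n(1+x^2/j_n^2)$ gives
\[
P(z)=\frac{d^2}4e^{-dt}(t+z)\prod_{n\ge1}\Big(1+\frac{d^2(t^2-z^2)}{j_n^2}\Big),\qquad|z|<t .
\]
Every factor is positive and concave. So $P$ is log-concave, and its superlevel sets are intervals. If $\kappa_P$ is a median of $P$, there is therefore an interval $A_P=(\zeta-1,\zeta)\subset(-1,1)$ such that $P\ge\kappa_P$ on $A_P$ and $P\le\kappa_P$ a.e.\ outside it. This $\zeta$ realizes the minimum in \eqref{exact}. The same holds for $Q$, with $A_Q=(-\frac12,\frac12)$. Set
\[
\delta_P=\int_{-1}^1|P-\kappa_P|=\int_{A_P}P-\int_{(-1,1)\setminus A_P}P,
\]
and define $\delta_Q$ likewise. The right side of \eqref{exact} equals $\Theta:=e^{-dt}+\delta_P+\delta_Q$.

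\smallskip
$\bullet$ \textbf{Upper bound.}
Let $\phi=f(0)-(M(0)+m(0))/2$, so that $|\phi|\le W(0)/2$. By \eqref{kernel},
\[
\Big|S(t)\phi-(\kappa_P+\kappa_Q)\int_\T\phi\Big|\le\Theta\,\frac{W(0)}2 .
\]
As $S(t)\phi$ and $f(t)$ differ by a constant, $W(t)\le\Theta W(0)$.

\smallskip
$\bullet$ \textbf{Lower bound.}
Let $y_0=(\zeta-\frac12)/2$. Take $\phi=1$ on the arc of length $1$ centered at $-y_0$, and $\phi=-1$ on the rest of $\T$. For a.e.\ $z\in(-1,1)$, we have $\phi(y_0-z)=1$ exactly when $z\in A_P$, and $\phi(z-y_0)=1$ exactly when $z\in A_Q$. So at $y=y_0$ the two integrals in \eqref{kernel} equal $\delta_P$ and $\delta_Q$.

Now redefine $\phi$ to be $1$ within distance $\eps$ of $y_0-t$, and $-1$ within distance $\eps$ of $y_0-t+1$. The integrals are continuous in $y$ and change by $O(\eps)$. For the solution with $f(0)=\phi$ we thus have $M(t)\ge\Theta-O(\eps)$. The symmetry $\phi(y+1)=-\phi(y)$ still holds and is preserved by $S(t)$. Hence $\phi$ has zero mean, $W(0)=2$ and $W(t)=2M(t)$. Letting $\eps\to0$ proves \eqref{exact}.

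\smallskip
For $t\le1/2$, the choice $\zeta=1/2$ in \eqref{exact} gives $\CC_*=1$. For $1/2<t\le1$, the inequality $I_0\ge1$ gives $\CC_*\le1-(2t-1)de^{-dt}$. Moreover $\CC_*$ is nonincreasing in $t$, and
\[
1-de^{-d}=e^{-d}\big(1+(e^d-d-1)\big)<\CC(d).
\]
This completes the proof of (a). \qed

\subsection{All times: proof of Theorem~\ref{th3}(b)}
In this subsection $C$ and the constants implied by $\asymp$ are independent of $d$ and $t$. Operator norms are taken on complex $L^\infty(\T)$. By \eqref{equiv}, $\CC_*(d,t)\asymp\|S(t)-\Pi\|$.

Let $e_n(y)=e^{in\pi y}$. A Fourier multiplier $e_n\mapsto\mu_ne_n$ has norm at most
\begin{equation}\label{CB}
\min\Big\{\|\mu\|_{\ell^2},\ C\|\mu\|_{\ell^2}^{1/2}\,\|(\mu_{n+1}-\mu_n)_n\|_{\ell^2}^{1/2}\Big\}.
\end{equation}
The second bound is the Carlson--Beurling inequality. It follows by applying the Cauchy--Schwarz inequality to the kernel on $|y|<r$ and on $|y|>r$, and optimizing in $r$.

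Since $\GG^2=\partial_y^2+d^2$, for $n\ne0$ and $w_n=n\pi\sqrt{1-d^2/(n\pi)^2}$ we have
\[
e^{t\GG}e_n=p_ne_n+q_ne_{-n},\qquad p_n=\cos w_nt-in\pi\frac{\sin w_nt}{w_n},\qquad q_n=d\,\frac{\sin w_nt}{w_n}.
\]
If $|n|\pi\ge5d/4$, then $w_n$ is real and
\begin{equation}\label{high}
|p_n-e^{-iw_nt}|+|q_n|\le\frac{Cd}{|n|},\qquad|n\pi-w_n|\le\frac{d^2}{|n|},\qquad|\partial_n(n\pi-w_n)|\le\frac{Cd^2}{n^2}.
\end{equation}
Let $\Pi_1$ be the Fourier projection on $e_{\pm1}$, and $\Pi_2=\mathrm{Id}-\Pi-\Pi_1$. Both are bounded and commute with $\GG$, so
\begin{equation}\label{two}
e^{dt}\CC_*(d,t)\asymp\|e^{t\GG}\Pi_1\|+\|e^{t\GG}\Pi_2\| .
\end{equation}
The first term satisfies
\begin{equation}\label{first}
\|e^{t\GG}\Pi_1\|\asymp|p_1|+|q_1|\asymp
\begin{cases}1+|\sin\nu t|/\nu,&d\le\pi,\\ e^{dt}\Psi(d,t),&d>\pi.\end{cases}
\end{equation}

$\bullet$ \textbf{The case $d\le5$.}
Here \eqref{high} holds for all $|n|\ge2$. With $\tau=d^2t$, we claim that
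\begin{equation}\label{quarter}
\|e^{t\GG}\Pi_2\|\asymp(1+\tau)^{1/4}.
\end{equation}
Together with \eqref{two} and \eqref{first} this gives (b), because for $\pi<d\le5$ one has $(1+\tau)^{1/4}\le C(1+dt)\le Ce^{dt}\Psi$.

By \eqref{high} and \eqref{CB}, up to an operator of norm at most $C$, $e^{t\GG}\Pi_2$ is a translation composed with the multiplier
\[
\mu_n=e^{it(n\pi-w_n)}-1\quad(|n|\ge2),\qquad\mu_0=\mu_{\pm1}=0 .
\]
We have $|\mu_n|\le\min\{2,\tau/|n|\}$, and $|\mu_{n+1}-\mu_n|\le C\tau/n^2$ for $|n|\ge3$. If $\tau\le16$, then $\|\mu\|_{\ell^2}\le C$. If $\tau>16$, let $N_0$ be the power of $2$ in $[\sqrt\tau,2\sqrt\tau)$. With piecewise linear cutoffs, split $\mu$ into one piece supported in $|n|\le2N_0$ and pieces supported in $N/2\le|n|\le2N$, for $N=2N_0,4N_0,\dots$. The first piece has $\ell^2$ norm at most $C\tau^{1/4}$. The piece of index $N$ has $\ell^2$ norm at most $CN^{1/2}$, and its differences have $\ell^2$ norm at most $C\tau N^{-3/2}$. By \eqref{CB} it contributes at most $C(\tau/N)^{1/2}$. Summation over $N$ gives the upper bound in \eqref{quarter}.

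The operator $e^{t\GG}\Pi_2$ has the eigenvalue $e^{iw_2t}$, so its norm is at least $1$. It remains to prove the lower bound for large $\tau$. Let $N=\lceil\sqrt\tau\,\rceil$ and
\[
\phi(y)=\sum_{N<n\le2N}e^{i(tw_n+n\pi y)} .
\]
We use van der Corput's estimate \cite[Theorem 5.9]{Ti}: if $\varphi$ is real, of class $C^2$, and $0<\lambda\le|\varphi''|\le A\lambda$ on $[N,2N]$, then
\[
\Big|\sum_{N<n\le2N}e^{i\varphi(n)}\Big|\le C\big(AN\lambda^{1/2}+\lambda^{-1/2}\big).
\]
In our case $|\varphi''(n)|=\pi^2\tau/w_n^3\asymp1/N$, whence $\|\phi\|_\infty\le CN^{1/2}$. On the other hand, \eqref{high} gives
\[
(e^{t\GG}\phi)(0)=\sum_{N<n\le2N}e^{itw_n}(p_n+q_n)=N+O(1).
\]
So the norm is at least $N^{1/2}/C$, and \eqref{quarter} is proved.

\smallskip
$\bullet$ \textbf{The case $d>5$.}
Let $\lambda=d-\nu=\pi^2/(d+\nu)$. Then $\lambda\le d/4$ and $\Psi\asymp e^{-\lambda t}$. The lower bound follows from \eqref{two} and \eqref{first}. If $t\le d$, then $\lambda t\le\pi^2$ and the upper bound follows from $\CC_*\le1$. Let $t>d$, so that $\lambda t\ge\pi^2/2$. By \eqref{CB},
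\[
\|S(t)-\Pi\|\le2e^{-dt}+2\|(r_n)_{n\ne0}\|_{\ell^2},\qquad r_n=e^{-dt}\big(|p_n-e^{-in\pi t}|+|q_n|\big).
\]
For $|n|\pi\le0.9d$ we have $|w_n|\ge0.4d$ and $d-|w_n|=n^2\pi^2/(d+|w_n|)\ge n^2\lambda$. For $|n|\pi>0.9d$ we have $|\operatorname{Im}w_n|\le d/2$. Together with \eqref{high}, this yields
\[
r_n\le\begin{cases}Ce^{-n^2\lambda t},&|n|\pi\le0.9d,\\ C\,dt\,e^{-dt/2},&0.9d<|n|\pi\le2d,\\ Cd^2t\,e^{-dt}/|n|,&|n|\pi>2d .\end{cases}
\]
The first range contributes at most $Ce^{-\lambda t}$ to the $\ell^2$ norm. The other two contribute at most $C(dt)^2e^{-dt/2}\le Ce^{-dt/4}\le Ce^{-\lambda t}$. Theorem~\ref{th3} is proved. \qed

\section{Proof of Theorem~\ref{th4}}\label{sec7}
\textbf{(a)} Suppose that $\int_0^t\alpha\ge3\beta t$ for large $t$, with $\beta>0$. Then, for large $t$, at least $\beta t$ of the intervals $[j,j+1]\subset[0,t]$ satisfy $\int_j^{j+1}\alpha\ge\beta$. Choose $\lambda>0$ with $|\{x\in\T:k(x)\le\lambda\}|\le\beta/2$. These intervals are active for $T=1$ and $c=\lambda\beta/2$. By Proposition~\ref{contr}, a solution with $W(0)\le R$ reaches $W\le1$ after a number of them that is bounded in terms of $R$. From then on $W$ is halved every $n_1$ active intervals, with $n_1$ independent of $R$. This is exponential stability.

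Conversely, exponential stability and Lemma~\ref{lower} give $L(1)D(0,t)\ge\omega t-C$. Averaging over $\theta$ shows that $D(0,t)\le\|k\|_{L^1(I)}\int_0^t\alpha$, and the condition on $\alpha$ follows.

\medskip
\textbf{(b)} The functions $G_n(\theta)=\int_0^{nT_2}\alpha(t)k(t-\theta)\,dt$ are continuous on $\T$ and nondecreasing in $n$. Under \eqref{meets}, compactness gives $c=\min G_n>0$ for some $n$. By periodicity, $D(jT_2,(j+n)T_2)=c$ for all $j\ge0$. So \eqref{GCC} holds with $T=(n+1)T_2$, and Theorem~\ref{th2} applies.

If \eqref{meets} fails at $\theta_0$, take $F(\theta,0)=\operatorname{sgn}\sin\pi(\theta-\theta_0)$. For $t\le nT_2$ we have
\[
|F(\theta,t)-F(\theta,0)|\le2L(2)G_n(\theta),
\]
which tends to $0$ as $\theta\to\theta_0$. Hence $W(t)=2$ for all $t$.

The integral in \eqref{meets} equals $\sum_{j\ge0}G_1(\theta-jT_2)$, and $G_1$ is positive on a nonempty open set. If $T_2$ is irrational, the points $\theta-jT_2$ are dense in $\T$, so \eqref{meets} holds. If $T_2\Z+2\Z=T_0\Z$, they run through $\theta+T_0\Z$ modulo $2$. For $\alpha$ as in \eqref{onoff}, condition \eqref{meets} then means that $\int_0^{T_1}\sum_{j=1}^{2/T_0}k(t-\theta+jT_0)\,dt>0$ for every $\theta$.

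\medskip
\textbf{(c)} By \eqref{pert}, letting the amplitude of the data tend to $0$ shows that the supremum is at least $\CC_*(d,t)$. This gives the lower bound.

With constants that now depend on $d$, we have $\Psi(d,t)\asymp(1+t)^\mu e^{-\lambda t}$, where $\mu\ge0$ and $\lambda>0$ are read from \eqref{orders}. In particular $\omega_2=\omega_\infty=\lambda$. Choose $\omega<\lambda$ with $(1+\beta)\omega>\lambda$. The functions $Z_j=F(j+1)-U(j+1,j)F(j)$ have zero mean. By \eqref{pert} and \eqref{rate}, for $W(0)\le R$ they satisfy
\[
\|Z_j\|_\infty\le CW(j)^{1+\beta}\le Ce^{-(1+\beta)\omega j}W(0).
\]
Since $F(n)=U(n,0)F(0)+\sum_{0\le j<n}U(n,j+1)Z_j$, Theorem~\ref{th3}(b) yields
\[
W(n)\le C(1+n)^\mu e^{-\lambda n}\Big(1+\sum_{j\ge0}e^{(\lambda-(1+\beta)\omega)j}\Big)W(0).
\]
The series converges and $W$ is nonincreasing, so the upper bound holds for all $t\ge0$. \qed

\appendix
\section{Proof of Lemma~\ref{local}}
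Let $\ell=\max H\in[\beta,1]$, let $\widetilde\psi$ be the $\ell$-periodic function that equals $\psi$ on $(0,\ell)$, and put $v=\psi-\widetilde\psi$. Then $v=0$ on $(0,\ell)$ and $\|v(\cdot+\ell)-v\|_{L^2(0,1)}\le\eps$. Hence $\|v\|_{L^2(0,z+\ell)}\le\|v\|_{L^2(0,z)}+\eps$ for $0\le z\le1$, and so
\[
\|v\|_{L^2(0,2\ell)}\le\eps,\qquad\|v\|_{L^2(0,1)}\le\eps/\beta .
\]
The first bound shows that $\|\widetilde\psi(\cdot+h)-\widetilde\psi\|_{L^2(0,\ell)}\le2\eps$ for $h\in H$.

For an integer $n\ne0$, the set of $h\in[0,\ell]$ with $\operatorname{dist}(nh/\ell,\Z)<\beta/4$ has measure $\ell\beta/2\le|H|/2$. Outside this set $|e^{2\pi inh/\ell}-1|\ge\beta$. Therefore
\[
\frac1{|H|}\int_H|e^{2\pi inh/\ell}-1|^2\,dh\ge\frac{\beta^2}2 .
\]
Let $\kappa$ be the mean of $\widetilde\psi$. Parseval's identity, averaged over $h\in H$, gives $\|\widetilde\psi-\kappa\|^2_{L^2(0,\ell)}\le8\eps^2/\beta^2$. The interval $(0,1)$ is covered by at most $2/\beta$ periods, so
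\[
\|\psi-\kappa\|_{L^2(0,1)}\le4\beta^{-3/2}\eps+\beta^{-1}\eps\le5\beta^{-3/2}\eps .
\]
The lemma is proved. \qed

\end{document}
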